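\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Norm}{\mathrm{Norm}}

\title{The classification of Leopoldt fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An abelian number field $K$ is called Leopoldt if, for every finite extension $L/K$ with $L/\Q$ abelian, $\cO_L$ is free over the associated order $\cA_{L/K}$. Johnston constructed a family of such fields and asked for a classification. We give a necessary and sufficient condition that can be checked in finitely many steps. A field of odd conductor $n$ is Leopoldt if and only if it is a P\'olya field and contains the maximal real subfield of $\Q^{(q)}$ for every prime power $q$ dividing $n$. In general, every compositum of cyclotomic and real cyclotomic fields is Leopoldt, there are only finitely many Leopoldt fields of each degree, and exactly six of them are quadratic.
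\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L/K$ be a Galois extension of number fields with group $G$. The largest subring of $K[G]$ that acts on the ring of integers $\cO_L$ is the associated order
$$\cA_{L/K}=\{a\in K[G] \,:\, a\cO_L\subseteq \cO_L\},$$
and one would like to know when $\cO_L$ is free over it. If $L/K$ is tame, then $\cA_{L/K}=\cO_K[G]$ by Noether's theorem, and freeness means that $L/K$ has a normal integral basis. Leopoldt \cite{leopoldt} proved that $\cO_L$ is free over $\cA_{L/\Q}$ for every abelian number field $L$. This led Johnston \cite{johnston} to the following notion.

\begin{definition}
Let $K\subseteq L$ be abelian number fields. The extension $L/K$ is \emph{Leopoldt} if $\cO_L$ is free over $\cA_{L/K}$. The field $K$ is \emph{Leopoldt} if this holds for every abelian number field $L\supseteq K$.
\end{definition}

Write $\zeta_m=e^{2\pi i/m}$ and $\Q^{(m)}=\Q(\zeta_m)$, and let $\Q^{(m)+}$ be the maximal real subfield of $\Q^{(m)}$. Building on work of Chan \& Lim \cite{cl} and Bley \cite{bley}, Byott \& Lettl \cite{bl} showed that every $\Q^{(m)}$ is Leopoldt. Johnston \cite{johnston} extended this to composita of cyclotomic fields and fields $\Q^{(p^r)+}$ with $p$ an odd prime. In the other direction, many tame extensions of abelian fields are known to have no normal integral basis, by results of Brinkhuis \cite{brink-embed, brink-cc, brink-unram, brink-gauss}, Cougnard \cite{cougnard} and Greither \& Johnston \cite{gj}. (The Leopoldt property studied in \cite{bcgj} and \cite{fg} is a different one: there the Galois group is fixed and $L$ need not be abelian over $\Q$.)

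The problem of classifying all Leopoldt fields was posed in the introduction to \cite{johnston}. In this paper we solve it. The words \emph{unramified} and \emph{tame} always refer to finite primes only, and $q\,\|\,n$ means that $q>1$ is the exact power of some prime dividing $n$.

\begin{theorem}\label{main1}
An abelian number field $K$ of conductor $n$ is Leopoldt if and only if, for every $q\,\|\,n$, the field $E=K(\zeta_q)$ satisfies the following two conditions.
\begin{itemize}
\item[(A)] $[E:K]\leq 2$.
\item[(B)] If $E/K$ is quadratic and unramified, then there exist $x,y\in\cO_E$ such that $\cO_E=\cO_K[x^2]=\cO_K[\zeta_q y^2]$.
\end{itemize}
\end{theorem}

Condition (B) can be decided from the unit group of $E$ (Proposition \ref{units}). For odd conductors it has a classical meaning. Recall that a Galois number field is a \emph{P\'olya field} if, for each rational prime $p$, the product of the prime ideals above $p$ is principal (see \cite{zantema}).

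\begin{theorem}\label{main2}
For an abelian number field $K$ of odd conductor $n$, the following are equivalent:
\begin{enumerate}
\item $K$ is Leopoldt;
\item $\Q^{(n)}/K$ has a normal integral basis;
\item $K$ is a P\'olya field and contains $\Q^{(q)+}$ for every $q\,\|\,n$.
\end{enumerate}
\end{theorem}

Theorem \ref{main1} gives the following extension of Johnston's family. No restriction is placed on the conductors of the factors.

\begin{theorem}\label{main3}
Every finite compositum of fields $\Q^{(m)}$, fields $\Q^{(m)+}$ and subfields of fields $\Q^{(2^r)}$ is Leopoldt. In particular, $\Q^{(m)+}$ is Leopoldt for every $m$.
\end{theorem}

\begin{corollary}\label{lists}
\begin{enumerate}
\item There are only finitely many Leopoldt fields of any given degree.
\item The quadratic Leopoldt fields are $\Q(\sqrt{d})$ for $d=-1,\pm2,\pm3,5$.
\item The Leopoldt fields of odd degree are the composita of fields $\Q^{(p^r)+}$ with $p\equiv 3 \pmod 4$.
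\item A field of prime power conductor $q$ is Leopoldt if and only if it has index at most $2$ in $\Q^{(q)}$.
\end{enumerate}
\end{corollary}

In general (B) is an arithmetic condition, so that the classification is a criterion rather than a closed list. In Section \ref{example} we show that the criterion cannot be expressed in terms of the group $\Gal(\Q^{(n)}/K)$ and the Legendre symbols between the primes dividing $n$.

In Section \ref{reduction} we reduce Theorem \ref{main1} to a statement about a single cyclotomic tower. The necessity of (A) is proved in Sections \ref{conjugation} and \ref{attwo} using Brinkhuis's idea of dividing a resolvent by its complex conjugate. At the prime $2$, tame extensions leave one case open, and we exclude it by means of a wild extension. In Section \ref{descent} we descend generators from $E$ to $K$, which completes the proof. The only freeness results we assume are Leopoldt's theorem and the fact that $\Q^{(p^{r+s})}/\Q^{(p^r)}$ is Leopoldt, which is a case of the theorem of \cite{bl} quoted above.

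\section{Reduction to a Single Prime}\label{reduction}

From now on all number fields are subfields of $\C$ that are abelian over $\Q$. The following notion lets us avoid computing associated orders.

\begin{definition}
Let $K\subseteq L$. A finitely generated $\cO_K$-submodule $M$ of $L$ is \emph{$K$-cyclic}, with \emph{generator} $x$, if $M=Ax$ for some subring $A$ of $K[\Gal(L/K)]$.
\end{definition}

This does not depend on the choice of $L\supseteq M$, and one may always take $A=\{a: aM\subseteq M\}$. A generator of $\cO_L$ generates a normal basis of $L/K$ and so has zero annihilator. Hence $L/K$ is Leopoldt if and only if $\cO_L$ is $K$-cyclic.

Two extensions of $K$ are \emph{arithmetically disjoint} over $K$ if they are linearly disjoint and have coprime relative discriminants. The ring of integers of their compositum is then the tensor product over $\cO_K$ of their rings of integers.

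\begin{lemma}\label{basic}
Let $M\subseteq L$ be as above.
\begin{enumerate}
\item If $M$ is $K$-cyclic and $b\in K[\Gal(L/K)]$, then $bM$ is $K$-cyclic.
\item If $M=\bigoplus_j e_jM$ for orthogonal idempotents $e_j\in K[\Gal(L/K)]$, then $M$ is $K$-cyclic if and only if every $e_jM$ is.
\item If $K\subseteq N\subseteq L$ with $L/N$ tame and $L/K$ Leopoldt, then $N/K$ is Leopoldt.
\item Let $N$ and $N'$ be arithmetically disjoint over $K$. If $N/K$ is Leopoldt, so is $NN'/N'$. If $N'/K$ is also Leopoldt, so is $NN'/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $M=Ax$ then $bM=A\,bx$. This gives (a) and one direction of (b). Conversely, if $e_jM=A_jx_j$ and $x=\sum x_j$, then each element of $M$ has the form $(\sum a_je_j)x$ with $a_j\in A_j$, and $\sum a_je_j$ preserves $M$. For (c), apply (a) with $b=\tr_{L/N}$, which maps $\cO_L$ onto $\cO_N$. Part (d) follows by taking tensor products. (Parts (c) and (d) are Lemmas 6 and 5 of \cite{bl}.)
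\end{proof}

We use the following notation throughout.
\begin{itemize}
\item $K$ has conductor $n$, and $q=p^r\,\|\,n$. Note that $q\neq2$.
\item $\zeta=\zeta_q$, $E=K(\zeta)$, and $L_s=K(\zeta_{qp^s})$ for $s\geq0$.
\item $G_s=\Gal(L_s/K)$ is viewed as a subgroup of $(\Z/qp^s\Z)^\times$, and $\sigma_a$ is the element that raises $\zeta_{qp^s}$ to the power $a$.
\item $G=G_0$ and $\Gamma_s=\Gal(L_s/E)$.
\item $I\subseteq G$ is the inertia group of the primes above $p$.
\item If $p=2$, then $\tau=\sigma_{1+q/2}\in(\Z/q\Z)^\times$.
\end{itemize}

Since $\Q^{(q)}\subseteq E\subseteq\Q^{(n)}$, the extension $E/\Q^{(q)}$ is unramified above $p$. Thus $E$ and $\Q^{(qp^s)}$ are arithmetically disjoint over $\Q^{(q)}$. It follows that $\Gamma_s=\langle\sigma_{1+q}\rangle$ has order $p^s$, that $L_s/E$ is totally ramified above $p$, and that $\cO_{L_s}=\cO_E[\zeta_{qp^s}]$. Define the \emph{layers}
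$$M_0=\cO_E,\qquad M_s=\bigoplus_{0<a<p^s,\ p\nmid a}\cO_E\,\zeta_{qp^s}^a\quad(s\geq1).$$
Then
\begin{equation}\label{layers}
\cO_{L_s}=M_0\oplus M_1\oplus\cdots\oplus M_s .
\end{equation}
The idempotent $p^{t-s}\tr_{L_s/L_t}$ projects onto $M_0\oplus\dots\oplus M_t$, so \eqref{layers} is given by orthogonal idempotents of $\Q[\Gamma_s]$. Therefore $L_s/K$ is Leopoldt if and only if $M_0,\dots,M_s$ are $K$-cyclic. By \cite{bl} and Lemma \ref{basic}(d), $L_s/E$ is Leopoldt, and so \emph{every layer is $E$-cyclic}.

\begin{lemma}\label{inertia}
If $p$ is odd, then $|I|$ divides $p-1$ and $|I|<\varphi(q)$. If $p=2$, then $\tau\notin I$.
\end{lemma}

\begin{proof}
The inertia group of $p$ in $\Gal(\Q^{(n)}/\Q)=(\Z/n\Z)^\times$ is the factor $(\Z/q\Z)^\times$, and $I$ is the intersection of this factor with $\Gal(\Q^{(n)}/K)$. As $K\not\subseteq\Q^{(n/p)}$, the group $I$ does not contain the kernel of $(\Z/p^r\Z)^\times\to(\Z/p^{r-1}\Z)^\times$. This gives both assertions.
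\end{proof}

Sections \ref{conjugation}--\ref{descent} are devoted to the proof of the following result.

\begin{theorem}\label{tower}
Every extension $N/K$ with $K\subseteq N\subseteq \bigcup_s L_s$ and $[N:K]<\infty$ is Leopoldt if and only if \textup{(A)} and \textup{(B)} hold for $q$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}, assuming Theorem \ref{tower}]
Necessity is immediate. Suppose that (A) and (B) hold for all $q\,\|\,n$, and let $L\supseteq K$. For each prime $p$, let $F_p$ be the field of $p$-power conductor attached to the $p$-components of the Dirichlet characters of $L$. The compositum $L^*$ of the $F_p$ contains $L$ and is unramified over it \cite[Theorem 3.5]{wash}. By Lemma \ref{basic}(c), it suffices to show that $L^*/K$ is Leopoldt.

Put $N_p=KF_p$, which is unramified over $K$ away from $p$. Every subextension of $N_p/K$ is Leopoldt. For $p\mid n$ this is Theorem \ref{tower}, and for $p\nmid n$ it follows from Leopoldt's theorem and Lemma \ref{basic}(d).

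Let $p$ be odd. Then $N_p/K$ is totally ramified above $p$, unless $p\mid n$ and $E/K$ is quadratic and unramified. In that case $G_s=\{\sigma_{\pm1}\}\times\Gamma_s$, with inertia group $\Gamma_s$. So in all cases $N_p=N_p'U_p$, where $N'_p/K$ is totally ramified above $p$ and $U_p/K$ is unramified of degree at most $2$.

Now build up $L^*$ from $N_2$ by adjoining first the fields $N_p'$ and then the fields $U_p$, one at a time, omitting those that are already contained in the compositum. Each field adjoined is arithmetically disjoint over $K$ from the compositum of the previous ones. Hence $L^*/K$ is Leopoldt by Lemma \ref{basic}(d).
\end{proof}

\section{Resolvents and Complex Conjugation}\label{conjugation}

Let $N/K$ be tame with group $\Delta$, and suppose that $\cO_N=\cO_K[\Delta]\alpha$. For $U=\sum u_gg\in N[\Delta]$ and $\sigma\in\Gal(N/\Q)$, put
$${}^\sigma U=\sum\sigma(u_g)g,\qquad U^*=\sum\overline{u_g}\,g^{-1}.$$
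These ring automorphisms commute with each other. For $\beta\in N$, let $R(\beta)=\sum_{g\in\Delta}g(\beta)g^{-1}$. Then $R(u\beta)=uR(\beta)$ for $u\in K[\Delta]$, and ${}^\sigma R(\beta)=R(\sigma\beta)$. The value of a character $\psi$ at $R(\beta)$ is the resolvent $\langle\beta\,|\,\psi\rangle=\sum\psi(g)^{-1}g(\beta)$.

Write $R=R(\alpha)$. The determinant of multiplication by $R$ on $\cO_N[\Delta]$ is $\prod_\psi\psi(R)$, and its square generates the discriminant of $N/K$. So we may define
$$W=R/R^*\in N[\Delta]^\times,$$
and the coefficients of $W$ are integral above every rational prime over which $N/K$ is unramified. Note that $WW^*=1$.

The next lemma contains the mechanism behind the results of Brinkhuis \cite{brink-embed, brink-cc, brink-unram}.

\begin{lemma}\label{brinkhuis}
\begin{enumerate}
\item For each $\sigma\in\Gal(N/\Q)$ there are a root of unity $\eta_\sigma\in K$ and an element $g_\sigma\in\Delta$ such that ${}^\sigma W=\eta_\sigma g_\sigma W$.
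\item If $W\in\cO_N[\Delta]$, then $g^2=1$ for all $g\in\Delta$. In particular, this holds if $N/K$ is unramified.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall an argument of Higman. If $U=\sum u_gg\in\cO_N[\Delta]$ satisfies $UU^*=1$, then $\sum|\sigma(u_g)|^2=1$ for every $\sigma$. By Kronecker's theorem each non-zero $u_g$ is a root of unity, so exactly one $u_g$ is non-zero.

(a) The element $\sigma\alpha$ also generates a normal integral basis, so $\sigma\alpha=u\alpha$ with $u\in\cO_K[\Delta]^\times$. Hence ${}^\sigma W=(u/u^*)W$, and the above applies to $U=u/u^*$.

(b) Here $W=\eta g_0$ with $\eta$ a root of unity and $g_0\in\Delta$. For $g\in\Delta$ we have ${}^gR=gR$, and so ${}^gW=g^2W$. Thus $g(\eta)g_0=\eta g^2g_0$, which forces $g^2=1$.
\end{proof}

For subfields of $\Q^{(p)}$, the next result should be compared with \cite{brink-cc} and \cite{brink-gauss}. We need it for an arbitrary abelian field $K$.

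\begin{prop}\label{odd}
Let $p$ be odd. If $E/K$ has a normal integral basis, then $[E:K]\leq2$.
\end{prop}

\begin{proof}
Use the notation above with $N=E$ and $\Delta=G$, and put $d=|I|$. Fix a prime $\fP$ of $E$ above $p$, and let $v$ be the valuation on an algebraic closure of $E_\fP$ for which the uniformizer $\pi=1-\zeta$ has value $1$. Characters of $G$ will take values in this algebraic closure.

Let $\omega:(\Z/q\Z)^\times\to\Z_p^\times$ be the Teichm\"uller character. Then $\sigma\pi/\pi\equiv\omega(\sigma)\pmod\fP$ for $\sigma\in I$, and $\omega$ is faithful on $I$ by Lemma \ref{inertia}. For a character $\psi$ of $G$, define $a(\psi)\in\{0,\dots,d-1\}$ by $\psi|_I=\omega^{a(\psi)}|_I$. We have
\begin{equation}\label{val}
v(\psi(R))=a(\psi).
\end{equation}
This is a case of \cite[Theorem 26]{frohlich}, and we recall the proof. With $a=a(\psi)$, the resolvent $\psi(R)$ is a linear combination, with roots of unity as coefficients, of integers $z=\sum_{\sigma\in I}\omega(\sigma)^{-a}\sigma(g\alpha)$ of $E_\fP$. These satisfy $\sigma z=\omega(\sigma)^az$ for $\sigma\in I$, so $z=0$ or $v(z)\equiv a\pmod d$. Hence $v(\psi(R))\geq a(\psi)$. The discriminant of $E/K$ has valuation $|G|(d-1)=2\sum_\psi a(\psi)$, so equality holds for every $\psi$.

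Now $\psi(R^*)=\psi^{-1}(R(\overline\alpha))$, and \eqref{val} also applies to the generator $\overline\alpha$. Therefore
\begin{equation}\label{valW}
v(\psi(W))=\begin{cases}0&\text{if }a(\psi)=0,\\ 2a(\psi)-d&\text{otherwise.}\end{cases}
\end{equation}

Suppose that $d\geq3$. Put $w_k=\omega^k(W)\in E_\fP^\times$ and $w=w_1^2/(w_0w_2)$. By \eqref{valW},
$$v(w)=2(2-d)-(4-d)=-d.$$
On the other hand, let $\sigma\in\Gal(E_\fP/\Q_p)$. Since $\omega$ takes values in $\Q_p$, Lemma \ref{brinkhuis}(a) gives $\sigma(w_k)=\eta_\sigma\omega(g_\sigma)^kw_k$, and so $\sigma(w)=w$. Thus $w\in\Q_p$, and $v(p)=\varphi(q)$ divides $d$. This contradicts Lemma \ref{inertia}.

Hence $d\leq2$. The unramified extension $E^I/K$ has a normal integral basis by Lemma \ref{basic}(c), so $G/I$ is killed by $2$ by Lemma \ref{brinkhuis}(b). In particular $p\nmid|G|$. By \eqref{valW}, all $\psi(W)$ are units, so the coefficients of $W$ are integral at $\fP$. As $\fP$ was arbitrary and $E/K$ is unramified away from $p$, we have $W\in\cO_E[G]$. By Lemma \ref{brinkhuis}(b) again, the cyclic group $G$ has order at most $2$.
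\end{proof}

\section{A Wild Obstruction at $2$}\label{attwo}

\begin{prop}\label{even}
Let $p=2$. If $E^I/K$ and $L_1/K$ are Leopoldt, then $[E:K]\leq2$.
\end{prop}

\begin{proof}
We may assume that $q\geq8$. By Lemma \ref{brinkhuis}(b), the square of every element of $G$ lies in $I$. Every non-trivial square in $(\Z/q\Z)^\times$ has $\tau$ among its powers, and $\tau\notin I$. Hence $G\subseteq\{1,c,\tau,c\tau\}$, where $c=\sigma_{-1}$. We suppose that equality holds and derive a contradiction. Note that $c$ fixes $K$ and need not be complex conjugation.

Let $F=E^{\langle\tau\rangle}$. Then $E/F$ is unramified, $i\in F$, and $\zeta\notin F$ because $\tau\zeta=-\zeta$. Put $\xi=\zeta_{2q}$, so that $M_1=\xi\cO_E$. We have $G_1=\langle g\rangle\times\langle c\rangle$, where $g=\sigma_{1+q/2}$ has order $4$ and satisfies $g\xi=i\xi$ and $g(i)=i$. Let $\psi$ be the character with $\psi(g)=-i$ and $\psi(c)=1$. Since $g^2=-1$ on $M_1$, for $y\in\cO_E$ we find
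$$\rho(y):=\tfrac12\,\xi\,\langle\xi y\,|\,\psi\rangle=\xi\,(1+ig)(1+c)(\xi y)=\zeta(y-\tau y)+c(y+\tau y)\in\cO_F.$$

Let $\mathfrak r$ be the ideal of $\cO_E$ generated by all the $\rho(y)$. We have $\rho(1)=2$ and
\begin{equation}\label{mod2}
\rho(y)\equiv\zeta t+c(t)\pmod{2\cO_E},\qquad\text{where } t=y+\tau y.
\end{equation}
As $E/F$ is unramified, $t$ runs through all of $\cO_F$. So $\mathfrak r$ is generated by $2$, $1+\zeta$ and the elements $c(t)-t$ with $t\in\cO_F$. In particular, $\mathfrak r$ contains $1+\zeta$ and is stable under complex conjugation.

By hypothesis $M_1$ has a generator $\xi y_0$. Put $\rho=\rho(y_0)$. If $\lambda\in K[G_1]$ preserves $M_1$, then multiplication by $\psi(\lambda)$ preserves $\mathfrak r$, so $\psi(\lambda)\in\cO_E$. Hence $\mathfrak r=\rho\,\cO_E$. It follows that $\rho$ divides $1+\zeta$ and that $\eta=\overline\rho/\rho$ is a unit of $F$. All conjugates of $\eta$ have absolute value $1$, so $\eta$ is a root of unity.

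By \eqref{mod2} we have $c(\rho)\equiv\zeta^{-1}\rho\pmod2$. Taking complex conjugates gives $c(\eta)c(\rho)\equiv\zeta\eta\rho\pmod 2$. Together these congruences show that
$$\theta:=\zeta^2\eta/c(\eta)\equiv1\pmod{2/(1+\zeta)}.$$
The root of unity $\theta$ therefore has $2$-power order. If this order were at least $4$, then $1-\theta$ would divide $1-i$. This is impossible, because at a prime of $E$ above $2$ the valuations of $1-i$ and $2/(1+\zeta)$ are $q/4$ and $q/2-1>q/4$. So $\theta=\pm1$.

Let $\eta_2\in F$ be the $2$-primary component of $\eta$. Then $c(\eta_2)=\eta_2^{-1}$, and hence $\zeta^2\eta_2^2=\pm1$. Since $i\in F$, this gives $\zeta\in F$, a contradiction.
\end{proof}

\section{The Descent Step}\label{descent}

In the next three lemmas we assume that $[E:K]=2$ and write $G=\{1,h\}$. Then $h=\sigma_{-1}$, except that $h$ can also be $\tau$ or $\sigma_{-1}\tau$ when $8\mid q$. Given $s$, we put $\xi=\zeta_{qp^s}$ and let $g\in G_s$ be a lift of $h$. We write $M_s^g$ for the submodule of $M_s$ fixed by $g$.

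\begin{lemma}\label{induced}
If $\zeta_{p^s}\notin K$, then $M_s$ is $K$-cyclic. If moreover $g^2=1$, then so is $M_s^g$.
\end{lemma}

\begin{proof}
Let $m=\min(q,p^s)$, so that $\zeta_m\in E\setminus K$. The element $\gamma=\sigma_{1+qp^s/m}\in\Gamma_s$ has order $m$ and acts on $\cO_E\xi^a$ as multiplication by $\zeta_m^a$. Thus $M_s$ is the direct sum of the eigenspaces $M_s(\eta)$ of $\gamma$, where $\eta$ runs through the primitive $m$-th roots of unity. The projections are given by the idempotents $e_\eta=m^{-1}\sum_{k=0}^{m-1}\eta^{-k}\gamma^k\in E[\Gamma_s]$.

The involution $h$ permutes the $\eta$ without fixed points, and $gM_s(\eta)=M_s(h\eta)$. Choose one $\eta$ from each orbit, let $e$ be the sum of the corresponding $e_\eta$, and put $M'=eM_s$. Then
$$M_s=M'\oplus gM'\qquad\text{and}\qquad {}^he\cdot e=0,$$
where ${}^h$ denotes the action on coefficients.

Since $M_s$ is $E$-cyclic, so is $M'$, say with generator $x$. For any $b\in E[\Gamma_s]$, the element $eb+{}^h(eb)$ lies in $K[\Gamma_s]$ and acts on $M'$ in the same way as $b$. Hence $M'=Ax$, where $A=\{a\in K[\Gamma_s]:aM'\subseteq M'\}$. As $g^2\in\Gamma_s\subseteq A$, the sum $A+gA$ is a ring, and $M_s=(A+gA)x$. If $g^2=1$, then $M_s^g=(1+g)M'=A\,(1+g)x$.
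\end{proof}

The layers not covered by Lemma \ref{induced} are $M_0$; the layer $M_1$ if $p=2$; and the layers $M_s$ with $s\leq r-1$ if $8\mid q$ and $h=\tau$.

\begin{lemma}\label{ramified}
If $E/K$ is ramified, then every $M_s$ is $K$-cyclic. If moreover $g^2=1$, then so is $M_s^g$.
\end{lemma}

\begin{proof}
Here $I=G$. So if $p=2$, then $h\neq\tau$ and $q\geq8$, by Lemma \ref{inertia}. It remains to treat $M_0$ and, for $p=2$, the layer $M_1$.

Let $k=K\cap\Q^{(q)}$. Both $E/K$ and $\Q^{(q)}/k$ have ramification index $2$ above $p$, so $K/k$ is unramified above $p$. Hence $K$ and $\Q^{(q)}$ are arithmetically disjoint over $k$, and $\cO_E=\cO_K\oplus\cO_K\zeta'$ for every primitive $q$-th root of unity $\zeta'$.

The element $t=\zeta+h\zeta=\zeta\pm\zeta^{-1}\in K$ divides $2$. So $b=t^{-1}(1+h)$ satisfies $b\zeta=1$ and $b1=2/t\in\cO_K$. Thus $M_0=\cO_K[b]\,\zeta$. Also $M_0^h=\cO_K$ is $K$-cyclic.

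Let $p=2$ and $s=1$. Then $g=\sigma_a$ with $a\equiv3\pmod4$, so $g\xi/\xi$ is a primitive $q$-th root of unity. Hence $M_1=\xi\cO_E=\cO_K\xi\oplus\cO_K\,g\xi=\cO_K[G_1]\,\xi$. If $g^2=1$, then $M_1^g=\cO_K(\xi+g\xi)$.
\end{proof}

\begin{lemma}\label{unramified}
Suppose that $E/K$ is unramified. Then all the $M_s$ are $K$-cyclic if and only if \textup{(B)} holds. The layer $M_0$ is $K$-cyclic if and only if $\cO_E=\cO_K[x^2]$ for some $x \in \cO_E$.
\end{lemma}

\begin{proof}
Since $E/K$ is unramified, $z,z'\in\cO_E$ form an $\cO_K$-basis of $\cO_E$ if and only if $z\,h(z')-z'h(z)$ is a unit. So (B) says that there are $x,y\in\cO_E$ for which
\begin{equation}\label{B}
x^2-h(x)^2\qquad\text{and}\qquad\zeta y^2-h(\zeta y^2)
\end{equation}
are units. The first is a unit precisely when $x,h(x)$ is a normal integral basis. This proves the second assertion. If $p$ is odd, then $\zeta$ is the square of a root of unity in $E$, so $y$ exists if and only if $x$ does, and Lemma \ref{induced} finishes the proof.

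Let $p=2$ and $s\geq1$, with $\zeta_{2^s}\in K$. Then $g=\sigma_b$ with $b\equiv1\pmod{2^s}$, so $\kappa=g\xi/\xi$ is a $q$-th root of unity. Hence each summand $P_a=\cO_E\xi^a$ of $M_s$ is $G_s$-stable. The generator $\sigma_{1+q}$ of $\Gamma_s$ acts on $P_a$ as the scalar $\zeta_{2^s}^a\in K$. These scalars are distinct, so by Lemma \ref{basic}(b), $M_s$ is $K$-cyclic if and only if every $P_a$ is.

Every element of $K[G_s]$ acts on $P_a$ as some $u+wg$ with $u,w\in K$. Suppose that it preserves $P_a$, that is, $uy+w\kappa^ah(y)\in\cO_E$ for all $y\in\cO_E$. Comparing with $y=1$ shows that $w(h(y)-y)\in\cO_E$ for all $y$. The elements $h(y)-y$ generate the unit ideal, so $w\in\cO_K$, and then $u\in\cO_K$. Consequently $\xi^ay$ is a generator of $P_a$ if and only if $y,\kappa^ah(y)$ is an $\cO_K$-basis of $\cO_E$. This holds if and only if
\begin{equation}\label{delta}
y^2-\delta^a h(y)^2\ \text{ is a unit, where }\ \delta=\kappa/h(\kappa).
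\end{equation}
There are three cases.
\begin{itemize}
\item Let $h=\sigma_{-1}$. Then $s=a=1$. Taking $g=\sigma_{-1}$ gives $\kappa=\zeta^{-1}$ and $\delta=\zeta^{-2}$, so \eqref{delta} is the second condition in \eqref{B}.
\item Let $8\mid q$ and $h=\sigma_{-1}\tau$. Then $s=a=1$. Taking $g=\sigma_{-1+q/2}$ gives $\kappa=i\zeta^{-1}$ and $\delta=\zeta^{-2}$. The second condition in \eqref{B} says that $y^2+\zeta^{-2}h(y)^2$ is a unit. Since $h(i)=-i$, this becomes \eqref{delta} when $y$ is replaced by $\zeta_8y$.
\item Let $8\mid q$ and $h=\tau$. Then $1\leq s\leq r-1$. Taking $g=\sigma_{1+q/2}$ gives $\kappa=\zeta_{2^{s+1}}$. For $s\leq r-2$ we have $\delta=1$, and \eqref{delta} is the first condition in \eqref{B}. For $s=r-1$ we have $\delta^a=-1$, and \eqref{delta} is the second.
\end{itemize}
Together with Lemma \ref{induced}, this proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
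Suppose that all the extensions $N/K$ are Leopoldt. If $p$ is odd, then $E/K$ is tame by Lemma \ref{inertia}, so it has a normal integral basis and (A) follows from Proposition \ref{odd}. If $p=2$, then (A) follows from Proposition \ref{even}. All the layers are $K$-cyclic, so (B) follows from Lemma \ref{unramified}.

Conversely, suppose that (A) and (B) hold. Every layer is $K$-cyclic: this is known if $E=K$, and follows from Lemmas \ref{ramified} and \ref{unramified} otherwise. Hence every $L_s/K$ is Leopoldt. Given $N$, we have $NE=L_s$ for some $s$. If $N\neq L_s$, then $[E:K]=2$ and $N$ is the fixed field of a lift $g\in G_s$ of $h$ with $g^2=1$. If $E/K$ is unramified, then so is $L_s/N$, and Lemma \ref{basic}(c) applies. If $E/K$ is ramified, then $\cO_N=M_0^g\oplus\dots\oplus M_s^g$ by \eqref{layers}, and this is $K$-cyclic by Lemmas \ref{ramified} and \ref{basic}(b).
\end{proof}

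This completes the proof of Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}\label{polya}

We first express (B) in terms of units. Part (a) below is the criterion of Childs \cite{childs} for an unramified quadratic extension to have a normal integral basis.

\begin{prop}\label{units}
Suppose that $E/K$ is quadratic and unramified, with $G=\{1,h\}$.
\begin{enumerate}
\item The element $x$ in \textup{(B)} exists if and only if there is $u\in\cO_E^\times$ with $h(u)=-u$ and $u\equiv1\pmod2$. If $p$ is odd, this is equivalent to \textup{(B)}.
\item Suppose that $p=2$ and that $x$ exists, and choose $\eta\in E$ with $\eta^2=h(\zeta)/\zeta$. Then $y$ exists if and only if there is $w\in\cO_E^\times$ with
$$w=\eta\,h(w)\ \text{ if } h=\sigma_{-1},\qquad w\equiv\eta\,h(w)\pmod 2\ \text{ if } h\neq\sigma_{-1}.$$
\end{enumerate}
\end{prop}

\begin{proof}
We use the form \eqref{B} of condition (B).

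(a) Given $x$, take $u=(x-hx)/(x+hx)$. Given $u$, take $x=(1+u)/2$.

(b) We have $\zeta y^2-h(\zeta y^2)=\zeta(y+\eta hy)(y-\eta hy)$. Given $y$, put $w=y+\eta hy$, which is a unit.

If $h=\sigma_{-1}$, then $\eta=\pm\zeta^{-1}$ and $\eta h(\eta)=1$, so $\eta h(w)=w$. Conversely, given such a unit $w$, the element $y=wx$ satisfies $y\pm\eta hy=w(x\pm hx)$.

If $h\neq\sigma_{-1}$, then $\eta=\pm i$ (for $h=\tau$) or $\eta=\pm i\zeta^{-1}$ (for $h=\sigma_{-1}\tau$), and $\eta h(\eta)=-1$. So $w-\eta h(w)=2y$. Conversely, given $w$, the integer $y=(w-\eta hw)/2$ satisfies $y+\eta hy=w$ and $y-\eta hy=-\eta hw$.
\end{proof}

\begin{remark}
Given generators of $\cO_E^\times$, these conditions reduce to linear algebra over $\Z$ and a computation in the finite group $(\cO_E/2\cO_E)^\times$. So Theorem \ref{main1} decides in finitely many steps whether a given field is Leopoldt.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
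As $n$ is odd, $\Q^{(n)}/K$ is tame by Lemma \ref{inertia}, so (a) implies (b). If (b) holds, then each $E/K$ has a normal integral basis by Lemma \ref{basic}(c). Proposition \ref{odd} then gives (A), and Lemma \ref{unramified} with Proposition \ref{units}(a) gives (B). So (b) implies (a) by Theorem \ref{main1}.

For odd $q$, condition (A) says that $\Q^{(q)+}\subseteq K$. Let $\Pi_p$ be the product of the primes of $K$ above $p$. This is principal if $p\nmid n$. To prove that (a) and (c) are equivalent, it thus suffices to show that, when $q=p^r\,\|\,n$ satisfies (A), condition (B) holds if and only if $\Pi_p$ is principal.

The element $\lambda=\zeta-\zeta^{-1}$ generates the product of the primes of $E$ above $p$. If $E=K$, then $\Pi_p=(\lambda)$, and if $E/K$ is ramified, then $\Pi_p=(\lambda^2)$. In both cases (B) is vacuous.

Let $E/K$ be quadratic and unramified. Then $\Pi_p\cO_E=\lambda\cO_E$ and $h\lambda=-\lambda$. So $\Pi_p$ is principal if and only if there is $u\in\cO_E^\times$ with $h(u)=-u$. Since $2$ is unramified in $E$, the group $(\cO_E/2\cO_E)^\times$ has odd order, and so some odd power of such a $u$ is congruent to $1$ modulo $2$. Now apply Proposition \ref{units}(a).
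\end{proof}

\section{Proof of Theorem \ref{main3}}\label{composita}

Recall that $1-\theta$ is a unit if $\theta$ is a root of unity whose order has two distinct prime factors.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $K=K_1\cdots K_l$, where $K_j$ is one of the given fields and has conductor $n_j$. In each case $[\Q^{(n_j)}:K_j]\leq2$. Every $q\,\|\,n$ divides some $n_j$, so (A) holds.

Suppose that $E/K$ is quadratic and unramified. Let $\tilde h\in\Gal(\Q^{(n)}/\Q)$ act as $h$ on $\zeta_q$ and trivially on $\zeta_{n/q}$. Since $I$ is trivial, $\tilde h$ does not fix $K$, so it acts non-trivially on some $K_j$. Put $m=n_j$ and $q'=\gcd(q,m)$. Then $h$ moves $\zeta_{q'}$, so $q'>1$ and $\zeta_{q'}\notin K$. Also $m\neq q'$, since otherwise $\tilde h$ would act on $K_j$ as $h$ does, that is, trivially. Therefore $m$ is not a prime power, $K_j=\Q^{(m)+}$, $E=K(\zeta_m)$ and $h(\zeta_m)=\zeta_m^{-1}$.

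Take $x=1/(1-\zeta_m)$. Then $x+hx=1$ and $x-hx=(1+\zeta_m)/(1-\zeta_m)$. The latter is a unit because $m\not\equiv2\pmod4$, so that neither $\zeta_m$ nor $-\zeta_m$ has prime power order. This proves (B) when $p$ is odd.

If $p=2$, take $y=\zeta_{m/q'}$, which has odd order greater than $1$. Then $\zeta y^2-h(\zeta y^2)=\zeta y^2(1-\theta)$ with $\theta=y^{-4}h(\zeta)/\zeta$. The order of $\theta$ is even and has an odd prime factor, so $1-\theta$ is a unit. Thus (B) holds, and $K$ is Leopoldt by Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lists}]
If $K$ is Leopoldt, then $\varphi(q)$ divides $2[K:\Q]$ for all $q\,\|\,n$, by (A). This bounds $n$ and proves (a).

If $K$ is quadratic and Leopoldt, then each $q$ is $3$, $4$, $5$ or $8$, and $K\subseteq\Q^{(q)}$ in the last two cases. So $n$ divides $5$, $8$ or $12$. This leaves the six fields in (b), all of which are covered by Theorem \ref{main3}.

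If $K$ is Leopoldt of odd degree, then $n$ is odd and $K$ contains the compositum of the $\Q^{(q)+}$. This compositum has $2$-power index in $\Q^{(n)}$ and so equals $K$. Since $\Q^{(p^r)+}$ has odd degree precisely for $p\equiv3\pmod4$ ($p$ odd), (c) follows from Theorem \ref{main3}.

In (d), the extension $E/K$ is totally ramified, so (B) is vacuous.
\end{proof}

\section{An Example}\label{example}

The numbers $3,7,19,283,619,691$ are primes congruent to $3$ modulo $4$, and $399=3\cdot7\cdot19$. For $\ell\in\{619,691\}$, let $S=\{3,7,19,283,\ell\}$ and put
$$k_\ell=\Q(\sqrt{399\cdot283},\sqrt{399\,\ell}),\qquad K_\ell=k_\ell\cdot\prod_{p\in S}\Q^{(p)+}.$$
The field $K_\ell$ has conductor $n=\prod_{p\in S}p$ and satisfies (A). For both values of $\ell$,
$$\Gal(\Q^{(n)}/K_\ell)=\{(s_p)\in\{\pm1\}^S: s_3s_7s_{19}=s_{283}=s_\ell\}.$$
For both, the Legendre symbols $\left(\frac{\ell}{p}\right)$ with $p=3,7,19,283$ are $1,-1,1,-1$. Hence all the Legendre symbols between primes of $S$ agree in the two cases.

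\begin{prop}
The field $K_{619}$ is Leopoldt, and the field $K_{691}$ is not.
\end{prop}

\begin{proof}
Write $k=k_\ell$ and $K=K_\ell$. For $p\in S$, let $\mathfrak a_p$ be the ideal of $k$ whose square is $(p)$, and let $\Pi_p$ be as in Section \ref{polya}. Then $\mathfrak a_p\cO_K=\Pi_p^{(p-1)/2}$, and $\Pi_p^2$ is generated by $(\zeta_p-\zeta_p^{-1})^2$. Both $(p-1)/2$ and $[K:k]$ are odd. Taking norms, we see that $\Pi_p$ is principal if and only if $\mathfrak a_p$ is. So by Theorem \ref{main2}, $K$ is Leopoldt if and only if every $p\in S$ lies in $\cO_k^\times k^{\times2}$. We decide this by the standard method for biquadratic fields (compare \cite{zantema}).

Let $k_1,k_2,k_3$ be the quadratic subfields of $k$, of discriminants $399\cdot283$, $399\,\ell$ and $283\,\ell$, and let $\epsilon_1,\epsilon_2,\epsilon_3>1$ be their fundamental units. Suppose that $ab$ is one of these discriminants, that $a,b>1$, and that $aX^2-bY^2=4$ with $X,Y\in\Z$. Then $\frac14(X\sqrt a+Y\sqrt b)^2$ is a positive unit of $\Q(\sqrt{ab})$ and is $a$ times a square. It is therefore an odd power of the fundamental unit. Hence the identities
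$$(19\cdot283)\cdot2^2-21\cdot32^2=7\cdot71^2-57\cdot619=19\cdot691-21\cdot25^2=4$$
show that $\epsilon_1\in21k^{\times2}$, that $\epsilon_2\in7k^{\times2}$ if $\ell=619$, and that $\epsilon_2\in21k^{\times2}$ if $\ell=691$. By genus theory $k_3$ has odd class number, so its prime above $283$ is principal, and in the same way $\epsilon_3\in283k^{\times2}$.

If $\ell=619$, then $\cO_k^\times k^{\times2}$ contains $21$, $7$, $283$, $399\cdot283$ and $399\cdot619$. It therefore contains every $p\in S$.

Let $\ell=691$, and suppose that $\mathfrak a_3=(\beta)$. Each $\Norm_{k/k_j}(\beta)$ is $3$ times a unit of $k_j$, and the product of these three norms is $\beta^2\,\Norm_{k/\Q}(\beta)=\pm9\beta^2$. So $\beta^2/3\in\langle\epsilon_1,\epsilon_2,\epsilon_3\rangle$. It follows that, modulo rational squares, $3$ lies in the group generated by $21$, $283$, $399\cdot283$ and $399\cdot691$. But in every element of this group the exponents of $3$ and $7$ have the same parity, a contradiction.
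\end{proof}

\end{document}
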